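\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,paralist}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Groups of Projectivities in Compact Projective Planes of Dimension 4, 8 and 16}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compact projective planes, projectivities, multiple transitivity, configuration spaces}

\begin{abstract}
We determine the degree of transitivity of the group of projectivities of every compact projective plane whose lines are manifolds of dimension at least $2$. Apart from the complex, the quaternion and the octonion plane, this group is $n$-transitive on a line for every $n$. In particular, no other such plane has a cross ratio or any other projective invariant of finitely many collinear points.
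\end{abstract}
\maketitle

\section{Introduction}

By results of Grundh\"ofer \cite{Gru} and of M\"uller and Nagy \cite{MN}, the group of projectivities of a line in a finite non-Desarguesian plane contains the alternating group. For compact planes whose lines are circles, Strambach \cite{Str} found a topological counterpart: except in the real plane, the group is as transitive as the cyclic order allows. In higher dimensions, L\"owen \cite{Low77,Low81} characterised classical planes by rigidity properties of this group, and Grundh\"ofer and Strambach \cite{GS} determined the groups of affine projectivities of the translation planes. As far as we know, it has remained open how transitive the group is in an arbitrary non-classical plane of dimension $4$, $8$ or $16$. In this article we answer this question for all planes whose lines are manifolds. The terminology is explained in Section~\ref{pre}.

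\begin{theo}\label{main}
Let $\cP$ be a compact projective plane whose lines are topological manifolds of dimension $l\geq 2$, and let $X$ be a line. Then exactly one of the following holds.
\begin{compactenum}[$(i)$]
\item $\cP$ is the complex, the quaternion or the octonion plane, and $\Pi(X)$ is $3$-transitive but not $4$-transitive on $X$.
\item $\Pi(X)$ is $n$-transitive on $X$ for every $n$. Equivalently, every bijection between finite subsets of two lines is induced by a projectivity.
\end{compactenum}
\end{theo}

We assume neither differentiability nor the existence of collineations, and the statement concerns $\Pi(X)$ itself rather than its closure. Lines are manifolds in every $4$-dimensional compact plane and in all known compact connected planes, see \cite[\S\S52--54]{CPP}. Whether this is always so is a separate open problem, which we do not address.

On the circle, the closed transitive groups of homeomorphisms that contain a non-constant path are classified \cite{GM}. The analogous problem is much harder already on the $2$-sphere, see \cite{KT}, and we use no such classification. Call a tuple of points \emph{generic} if its orbit is open. We first show that generic tuples are dense unless the plane is Moufang, and then that the generic $n$-tuples form a single orbit. It remains to exclude non-generic tuples of distinct points. For $l=2$ this is done with a fixed point theorem. For $l=4,8$ we use the coordinates of the plane to reach $4$-transitivity, and the cohomology of configuration spaces to go further.

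Several ideas are borrowed. The use of membranes in homogeneous spaces is due to Bing and Borsuk \cite{BB}. Lemma~\ref{fourth} is in the spirit of Schleiermacher's criteria \cite{Sch}. The last step of Proposition~\ref{connected} is the classical halving argument for ordered loops. Cup products were used to restrict sections of configuration spaces in \cite{Chen}, and the colouring argument in Proposition~\ref{jordan} is a mod $2$ version of the computation of the first resonance variety of the braid arrangement, see \cite{CS}.

The paper is organised as follows. Section~\ref{pre} fixes the notation and lists the results that we quote. Section~\ref{general} contains observations on stabilisers that are valid in all the planes considered. In Section~\ref{reduction} we prove that generic tuples are dense, and in Section~\ref{prep} we prove the connectivity result and draw some consequences. Section~\ref{dim4} treats $l=2$, Section~\ref{dim8} treats $l=4,8$, and Section~\ref{conclusion} collects the results.

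\section{Preliminaries}\label{pre}

\subsection{Compact planes and projectivities}
A \emph{compact projective plane} has compact Hausdorff spaces of points and of lines, for which joining and intersecting are continuous. Throughout, $\cP$ is such a plane whose lines are manifolds of dimension $l\geq2$. Then the lines are spheres, $l\in\{2,4,8\}$, and the spaces of points and of lines are connected $2l$-manifolds. If $\cP$ is a Moufang plane, that is, if every line is a translation line, then it is the complex, the quaternion or the octonion plane. For all this see \cite[\S\S41--43, 52]{CPP}.

If a point $c$ lies on neither of the lines $L,L'$, then projection from $c$ is a \emph{perspectivity} $L\to L'$. Compositions of perspectivities are \emph{projectivities}. We fix a line $X$ and write $G=\Pi(X)$ for the group of projectivities $X\to X$. It is $3$-transitive. We write $X=K\cup\{\infty\}$, where $K$ is a coordinatising topological ternary field with operation $\tau$ and multiplication $mx=\tau(m,x,0)$. The maps $x\mapsto\tau(m,x,b)$, $m\neq0$, form a subset $P$ of $G$, which we topologise as $K^\times\times K$.

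\begin{lem}\label{basic}
\begin{compactenum}[$(i)$]
\item In the uniform topology, $G$ is the union of countably many paths starting at $1$.
\item For distinct $y,y'\in K$, the map $g\mapsto(gy,gy')$ is a homeomorphism of $P$ onto an open subset of $X^2$.
\item Let $A\subsetneq X$ be closed, $a\in A$, and let $V$ be a neighbourhood of a point $p\in X$. Then some $g\in G$ satisfies $ga=p$ and $gA\subseteq V$.
\end{compactenum}
\end{lem}

\begin{proof}
The chains of $n$ perspectivities from $X$ to $X$ are parametrised by their intermediate lines and their centres. The forbidden incidences have codimension $l\geq2$, so the parameter space is a connected manifold. It contains a chain inducing the identity, and it is a countable union of (space-filling) paths starting there. This gives $(i)$. The inverse of the map in $(ii)$ is given by joining two points. In $(iii)$ we may assume $a=p=0$ and $\infty\notin A$, and then $x\mapsto mx$ works for $m$ near $0$.
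\end{proof}

\subsection{Dimension and membranes}
We use \v Cech (co)homology for compact pairs and sheaf cohomology in general, with coefficients in $\FF_2$ unless stated otherwise. For a metrisable space $Z$, let $\dim Z$ be the supremum of all $r$ such that $H_r(A,B)\neq0$ for some compact pair in $Z$. For compact $Z$ this is the cohomological dimension mod $2$. It is at most the covering dimension, and it is positive if, and only if, $Z$ contains a non-degenerate continuum. Closed nowhere dense subsets of $X$ have dimension less than $l$. A map of compact metric spaces with totally disconnected fibres does not lower the covering dimension. See \cite{Dra,HW}.

\begin{defn}
An \emph{$r$-membrane}, $r\geq1$, is a compact pair $(N,\dot N)$ with a non-zero class $\gamma\in H_r(N,\dot N)$ whose image in $H_r(N,Y)$ is non-zero for every closed set $Y$ with $\dot N\subseteq Y\subsetneq N$. The points of $N\setminus\dot N$ are its \emph{inner} points.
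\end{defn}

An arc with its end points is a $1$-membrane. Every space of finite dimension $r\geq1$ contains an $r$-membrane. Indeed, given a non-zero class in $H_r(A,B)$, continuity of \v Cech homology and Zorn's lemma provide a minimal closed set $N\supseteq B$ such that the class comes from $H_r(N,B)$.

\begin{lem}\label{sweep}
Let $(N,\dot N,\gamma)$ be an $r$-membrane in a compact metric space $Z$ of dimension $r$.
\begin{compactenum}[$(i)$]
\item If $Y\supseteq\dot N$ is closed in $Z$ and $\gamma$ vanishes in $H_r(Z,Y)$, then $N\subseteq Y$.
\item Let $C$ be a continuum and $h\colon C\times N\to Z$ a continuous map such that $h_{c_0}$ is the inclusion for some $c_0\in C$. Then $N\subseteq h_c(N)\cup h(C\times\dot N)$ for all $c\in C$.
\end{compactenum}
\end{lem}

\begin{proof}
As $H_{r+1}(Z,N\cup Y)=0$, the map $H_r(N,N\cap Y)\cong H_r(N\cup Y,Y)\to H_r(Z,Y)$ is injective. This proves $(i)$. Since $C$ is connected, all the maps $h_c\colon(N,\dot N)\to(Z,h(C\times\dot N))$ agree in cohomology, and hence in homology. So $(ii)$ follows from $(i)$.
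\end{proof}

\subsection{Three classical theorems}

\begin{theorem}[{\cite[Theorem 7.2]{GP}}]\label{GP}
A locally arcwise connected topological group whose compact metrisable subspaces have bounded covering dimension is a Lie group.
\end{theorem}

\begin{theorem}[{Tits, see \cite[Theorem 3.3 and Corollary 3.4]{Kra}}]\label{Tits}
A faithful, continuous, $3$-transitive action of a connected Lie group on the $l$-sphere, $l\geq2$, is equivalent to the action of the M\"obius group $\mathsf{SO}^\circ_{l+1,1}(\R)$.
\end{theorem}

\begin{theorem}[\cite{CL}]\label{CL}
An orientation preserving homeomorphism of $\R^2$ that maps a non-separating continuum onto itself has a fixed point in that continuum.
\end{theorem}

\section{Some general observations on stabilisers}\label{general}

From now on, $G$ carries the topology in which the path components of $1$ in the uniform neighbourhoods of $1$ form a neighbourhood base. This is a metrisable, locally path connected group topology with the same paths as the uniform one \cite[\S3]{GP}. By Lemma~\ref{basic}$(i)$, $G$ is path connected and $\sigma$-compact, hence separable. A statement holds for \emph{small} $g$ if it holds on some neighbourhood of $1$.

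Tuples are finite tuples of points of $X$, and $G_S$ is the pointwise stabiliser of $S$.

\begin{defn}
A tuple $T\in X^n$ is \emph{generic over $S$} if $G_ST$ is open in $X^n$. It is \emph{generic} if $GT$ is open. We denote by $D(S)$ the set of points that are not generic over $S$.
\end{defn}

The set $D(S)$ is closed, contains $S$ and grows with $S$, and $D(gS)=gD(S)$.

\begin{lem}\label{open}
Let $H$ be a closed subgroup of $G$ and $T\in X^n$. If $HT$ is not meagre, then $h\mapsto hT$ is an open map $H\to X^n$.
\end{lem}

\begin{proof}
Let $W$ be a closed neighbourhood of $1$ in $H$. Countably many translates of $W$ cover $H$, so the $\sigma$-compact set $WT$ is not meagre. Hence it has interior points, and $W^{-1}WT$ is a neighbourhood of $T$.
\end{proof}

We use this lemma constantly. For instance, if $x\neq y$, then the small elements of $G_x$ move $y$ over a neighbourhood of $y$. If $S$ is generic and $S'$ is near $S$, then $D(S')=gD(S)$ with $g$ near $1$. If an open subgroup of $G_S$ fixes $y$, then $y\in D(S)$.

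\begin{prop}\label{cover}
Let $S$ be generic. Then $G_S$ has a smallest open subgroup $G_S^0$, and $G/G_S^0\to GS$ is a covering. In particular, $G_S=G_S^0$ if $GS$ is simply connected.
\end{prop}

\begin{proof}
We may assume that $S$ is non-empty. Let $G_S^0$ be the intersection of all open subgroups of $G_S$. It is closed and normal in $G_S$, and $\Gamma=G_S/G_S^0$ is totally disconnected. The fibres of $G/G_S^0\to GS$ are copies of $\Gamma$. Hence $G/G_S^0$ has finite dimension $r$, and $r\geq1$ since it contains an arc.

Let $p$ be an inner point of an $r$-membrane $N\subseteq G/G_S^0$, and let $W$ be a path connected neighbourhood of $1$ with $Wp\cap\dot N=\varnothing$. Lemma~\ref{sweep}$(ii)$, applied to the inverses of the elements of a path in $W$, gives $Wp\subseteq N$. So $G/G_S^0$ is locally compact, and so is $\Gamma$. By van Dantzig's theorem, $\Gamma$ has an open profinite subgroup $H_1/G_S^0$.

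Now choose an open neighbourhood $W$ of $1$ with $W^{-1}W\cap G_S\subseteq H_1$. For each open normal subgroup $H_2$ of $H_1$, the finite group $H_1/H_2$ acts freely on $WH_1/H_2$ with quotient $WS$. So $WH_1/H_2\to WS$ is a covering. Let $W'\subseteq W$ be a path connected neighbourhood of $1$ such that $W'S$ lies in a ball inside $WS$. A path in $W'$ from $1$ to an element $g\in G_S$ projects to a contractible loop, whence $g\in H_2$. The groups $H_2$ intersect in $G_S^0$, so $G_S^0$ is open in $G_S$. Finally, $WS$ is evenly covered by $G/G_S^0$ as soon as $W^{-1}W\cap G_S\subseteq G_S^0$.
\end{proof}

The group $G_S^0$ has no proper open subgroup. This has the following immediate consequences.

\begin{coro}\label{zero}
Let $S$ be generic.
\begin{compactenum}[$(i)$]
\item If $G_S^0$ fixes a generic tuple $T$, then $G_S^0\leq G_T^0$.
\item $G_S^0$ acts trivially on the cohomology, and hence on the homology, of every invariant compact pair in $X$. It preserves each component of an invariant set that is compact or locally connected, and it preserves the orientation of an invariant open arc.
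\end{compactenum}
\end{coro}

\begin{defn}
Let $S$ be generic and let $y$ be fixed by $G_S^0$. If $W$ is an open neighbourhood of $1$ with $W^{-1}W\cap G_S\subseteq G_S^0$, then $f(wS)=wy$, $w\in W$, defines a continuous map $f\colon WS\to X$. We call it a \emph{branch} through $y$.
\end{defn}

On each compact subset of $WS$ we have $f(gS')=gf(S')$ for all small $g$.

\begin{lem}\label{sheaf}
Let $Y\subseteq X^n$ be $G$-invariant, and suppose that a coordinate projection $p$ maps $Y$ onto the orbit of a generic tuple $S$. Then, for any constant coefficients, the sheaves $R^qp_*$ on $GS$ are locally constant.
\end{lem}

\begin{proof}
The group $G$ acts on such a sheaf $\mathcal H$. Let $\alpha\in H^q(p^{-1}V)$, with $V$ open. Suppose that $V'$ is open and that $W$ is a symmetric path connected neighbourhood of $1$ with $W^2V'\subseteq V$. Homotopy invariance gives $g\alpha_x=\alpha_{gx}$ for the germs of $\alpha$, for all $g\in W$ and $x\in V'$. So every germ at $S$ has an open stabiliser in $G_S$ and is fixed by $G_S^0$. By the same formula, $(g,\alpha)\mapsto g\alpha$ trivialises the pull-back of $\mathcal H$ to the covering $G/G_S^0$.
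\end{proof}

The last observation of this section needs no topology.

\begin{lem}\label{fourth}
If $G_{0,1,\infty}$ fixes a fourth point $e$, then $\cP$ is a Moufang plane.
\end{lem}

\begin{proof}
Take any line as the line at infinity. For distinct affine points $u,v$, choose a projectivity $X\to uv$ that maps $0,1,\infty$ to $u$, $v$ and the point at infinity. Let $u*v$ be the image of $e$; by assumption, it does not depend on the choice. Put $u*u=u$. Every parallel projection of the affine plane onto a line preserves $*$. On $X$ we have $0*x=xe$ and $x*0=x(1*0)$. Hence $u*v$ is bijective in each variable.

Since parallel projections preserve $*$, the bijection $\delta_u\colon v\mapsto u*v$ maps each line onto a parallel line. For $u'\neq u$, the dilatation $\delta_u^{-1}\delta_{u'}$ has no affine fixed point, so it is a translation. It maps $u$ to $\delta_u^{-1}(u'*u)$, which is an arbitrary point different from $u$. So every line is a translation line.
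\end{proof}

\section{Reduction to generic tuples}\label{reduction}

\emph{In Sections \ref{reduction}--\ref{dim8} we assume that $\cP$ is not a Moufang plane.}

\begin{prop}\label{openorbit}
For every tuple $S$, the group $G_S$ has an open orbit in $X$.
\end{prop}

\begin{proof}
Suppose not. Then the same is true for every tuple containing $S$. Let $W_1\supseteq W_2\supseteq\cdots$ be a neighbourhood base of $1$. Let $H_S$ be the union of all continua in $G_S$ that contain $1$; this is a subgroup. Let $C_i(S)$ be the union of those continua that moreover lie in $W_i$. Call $y$ \emph{rigid} for $S$ if some $C_i(S)$ fixes $y$. Rigidity passes to larger tuples, and $\dim H_Sy\geq1$ if $y$ is not rigid.

\textbf{Claim.} \emph{There is a tuple $S'\supseteq S$ such that, outside a meagre set, every point $y$ that is not rigid for $S$ satisfies $\dim H_{S'}y<\dim H_Sy$.}

The orbit relation $E\subseteq X^2$ of $G_S$ is $\sigma$-compact and has no interior points, so it is meagre. Let $\Lambda\subseteq G_S$ be a countable set that meets each $C_i(S)$ densely. For $c\in\Lambda$ consider the Borel set
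\[M_c=\{(y,g)\in K\times P\mid cy\in K\setminus\{y\},\ (gy,gcy)\in E\}.\]
For fixed $y$ its section is meagre, by Lemma~\ref{basic}$(ii)$. By the Kuratowski--Ulam theorem, there is $g\in P$ such that $M=\{y\mid (y,g)\in M_c\text{ for some }c\in\Lambda\}$ is meagre. Put $S'=(S,g^{-1}S)$.

Let $y\in K\setminus M$ be non-rigid for $S$, and suppose that $\dim H_{S'}y=\dim H_Sy=r$. The orbit $H_{S'}y$ contains an $r$-membrane $N$, and by homogeneity we may take $y$ as an inner point. Choose $i$ with $W_iy\subseteq K\setminus\dot N$. For a continuum $C$ with $1\in C\subseteq W_i\cap G_S$, Lemma~\ref{sweep}$(ii)$, applied in $C^{-1}N\subseteq H_Sy$, gives $Cy\subseteq N$. Some $c\in\Lambda\cap C_i(S)$ moves $y$, and then $cy\in N\subseteq G_{g^{-1}S}\,y$. This says that $(y,g)\in M_c$, a contradiction. The claim is proved.

Applying the claim $l$ times, we obtain a tuple $T$ for which all points outside a meagre set are rigid. By Baire's theorem, some $C_i(T)$ fixes a non-empty open set $V$ pointwise. Cover $X$ by translates $g_1V,\ldots,g_mV$ and put $T^*=(g_1T,\ldots,g_mT)$. Then every sufficiently small continuum through $1$ in $G_{T^*}$ is trivial. A non-degenerate continuum has arbitrarily small non-degenerate subcontinua through each of its points. Hence $G_{T^*}$ contains no non-degenerate continuum.

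Consequently, $g\mapsto gT^*$ has totally disconnected fibres on every compact subset of $G$, and these subsets have bounded covering dimension. By Theorems~\ref{GP} and~\ref{Tits}, $G$ is the M\"obius group. There the stabiliser of three points fixes a circle pointwise, and Lemma~\ref{fourth} gives a contradiction.
\end{proof}

\begin{coro}\label{generic}
Let $S$ be any tuple.
\begin{compactenum}[$(i)$]
\item $(T,T')$ is generic over $S$ if, and only if, $T$ is generic over $S$ and $T'$ is generic over $(S,T)$.
\item The tuples that are generic over $S$ form a dense open subset of $X^n$. In particular, $D(S)$ is nowhere dense.
\item No point lies in $D(T)$ for all $T$ in a non-empty open subset of $X^n$.
\end{compactenum}
\end{coro}

\begin{proof}
One direction of $(i)$ is clear. For the other, the orbit $G_S(T,T')$ has non-empty open sections over an open set, so it is not meagre and Lemma~\ref{open} applies. If $D(S)$ had interior points, then finitely many sets $D(g_iS)$ would cover $X$, contrary to Proposition~\ref{openorbit}. Now $(ii)$ follows from $(i)$ by induction on $n$. For $(iii)$, given $y$, choose $T$ generic over $y$. Then $(y,T)$ is generic, so $y\notin D(T)$.
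\end{proof}

It follows that, if $T$ is generic, then every non-empty open subset of $G$ contains an element $g$ such that $gT$ is generic over a prescribed tuple. We use this without further comment.

\section{Connectivity and auxiliary results}\label{prep}

\subsection{The generic points form a connected set}

\begin{prop}\label{connected}
For every generic tuple $T_0$, the set $X\setminus D(T_0)$ is connected.
\end{prop}

\begin{proof}
Suppose not, and let $U_0$ be a component. Then $\overline{U_0}\neq X$. We call $U=gU_0$ a \emph{cell} with \emph{parameter} $T=gT_0$. It satisfies $\partial U\subseteq D(T)$ and is invariant under $G_T^0$. By Lemma~\ref{basic}$(iii)$, the cells whose parameter is generic over a given tuple form a base of the topology of $X$. We shall construct an arc that contradicts the following statement.

\textbf{Step 1.} \emph{For any tuple $R$, no open subgroup $H$ of $G_R$ fixes a non-degenerate continuum pointwise.}

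Such a continuum contains a point $y\in\partial U$ for some cell $U$ whose parameter $T$ is generic over $R$. Then $y\in D(hT)$ for all $h\in H$, contradicting Corollary~\ref{generic}$(iii)$.

\smallskip
A \emph{ruler} is a quadruple $(S,t,F,y)$ such that $(S,t)$ is generic, $t$ is a single point, $F$ is a $G_S^0$-invariant open arc, and $y\in F$ is fixed by $G^0_{S,t}$ but not by $G_S^0$.

\textbf{Step 2.} \emph{Rulers exist.}

Consider the compact sets $Z\subseteq X$ of positive dimension that are invariant under $G_S^0$ for some generic $S$; the set $X$ is one of them. Choose $Z$ and $S$ with $r=\dim Z$ minimal. Let $(S,T)$ be generic, and let $p$ be an inner point of an $r$-membrane $N\subseteq Z$. Take a cell $V\ni p$ with $\overline V\cap\dot N=\varnothing$, whose parameter $T^*$ is generic over $(S,T)$. Each $g\in G^0_{S,T^*}$ fixes the class of $N$ in $H_r(Z,Z\setminus V)$. Lemma~\ref{sweep}$(i)$, with $Y=gN\cup(Z\setminus V)$, shows that
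\begin{equation}\label{inv}
N\cap V\text{ is invariant under }G^0_{S,T^*}.
\end{equation}

Now let $U$ be a cell whose parameter $T$ is generic over $S$. If $Z\cap\partial U$ contained an $r$-membrane $N$, then \eqref{inv} would give $p\in D(gT)$ for all $g\in G^0_{S,T^*}$, contradicting Corollary~\ref{generic}$(iii)$. As $Z\cap\partial U$ is $G^0_{S,T}$-invariant, minimality shows that it is totally disconnected. So $Z$ has inductive dimension at most $1$, and $r=1$.

Choose $U$ such that there is a point $y\in Z\cap\partial U$. By Corollary~\ref{zero}, $G^0_{S,T}$ fixes $y$. A branch $f$ through $y$ satisfies $f(S,T')\in G_S^0y\cap D(T')$ for $T'$ near $T$. By Corollary~\ref{generic}$(iii)$, it is not constant in $T'$. Hence $G_S^0y\subseteq Z$ contains an arc $N$, and we may take $y$ as an inner point. Apply \eqref{inv} with $p=y$, and let $F$ be the component of $y$ in $N\cap V$. The point $y$ is fixed by $G^0_{S,T^*,T}$ but, again by Corollary~\ref{generic}$(iii)$, not by $G^0_{S,T^*}$. Adjoining the points of $T$ to $(S,T^*)$ one at a time, we obtain a ruler.

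\smallskip
For a ruler $(S,t,F,y)$, write a branch through $y$ as $(S',t')\mapsto\pi_{S'}(t')$. We call $\pi=\pi_S$ the \emph{map of the ruler}, and we shrink its domain so that it is given by $wt\mapsto wy$ with $w\in G_S^0$. It takes values in $F$. It is nowhere locally constant, because $G_S^0$ does not fix $y$. If $(R,S,t)$ is generic and $W$ is a neighbourhood of $1$ in $G^0_{R,S}$, then $Wy$ therefore contains an interval of $F$. Passing to $W^{-1}W$, we see that
\begin{equation}\label{move}
\text{the small elements of }G^0_{R,S}\text{ move }y\text{ over a neighbourhood of }y\text{ in }F.
\end{equation}
We fix one ruler $(S,t,F,y)$, with map $\pi$.

\textbf{Step 3.} \emph{Let $(R,u,F',z)$ be a ruler with map $\varphi$. Then there is a ruler $(S_1,t_1,F_1,u)$ such that $(R,S_1,t_1)$ is generic and $\varphi|_{F_1}$ is strictly monotone near $u$.}

Let $J\subseteq F$ be the image under $\pi$ of a closed ball $B$ around $t$. By Lemma~\ref{basic}$(iii)$, some $g\in G$ maps $J$ into the domain of $\varphi$. Perturbing $g$ within the stabiliser of one point of $J$, we may assume that $\varphi$ is not constant on $gJ$. We may also assume that $S_1=gS$ is generic over $R$. Put $H=G^0_{R,S_1}$.

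Consider the points $x=g\pi(t')$, where $t'\in B$ and $t_1=gt'$ is generic over $(R,S_1)$. They are dense in $gJ$, and each $(S_1,t_1,gF,x)$ is a ruler. If $\varphi|_{gF}$ were constant near each such $x$, then $H$ would fix each $\varphi(x)$. It would then fix the arc $\varphi(gJ)$ pointwise, contradicting Step~1. So choose $x$ near which $\varphi|_{gF}$ is not constant.

Small elements of $H$ commute with $\varphi$ near $x$ and preserve orientations. By \eqref{move}, if one point of $gF$ near $x$ is a local extremum of $\varphi|_{gF}$, then all are. This is impossible, since a continuous function on an interval has only countably many local extreme values. So $\varphi|_{gF}$ is strictly monotone near $x$. Finally, $x=wu$ for some $w\in G_R^0$ such that $\varphi w=w\varphi$ near $u$, and we translate the new ruler by $w^{-1}$.

\textbf{Step 4.} \emph{There are a generic tuple $(R,u,v)$ with $u,v\in X$, a $G_R^0$-invariant open arc $F'$, and a point $z\in F'$ that is fixed by $G^0_{R,u,v}$ but by neither $G^0_{R,u}$ nor $G^0_{R,v}$.}

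Apply Step~3 to the fixed ruler. We get a ruler $(S_1,t_1,F',t)$ such that $\pi|_{F'}$ is strictly monotone near $t$. Choose $v$ near $t$ and generic over $(S,S_1)$, and let $z\in F'$ be the point near $t$ with $\pi(z)=\pi(v)$. As $l\geq2$, we have $F'\subseteq D(S_1)$, so $z\neq v$. By monotonicity, $z$ is fixed by $G^0_{S_1,S,v}$. It is not fixed by $G^0_{S_1,S}$, since otherwise $\pi$ would be constant near $v$.

Suppose that $z$ is fixed by $G^0_{S_1,v}$. Then $\pi_{S'}(z)=\pi_{S'}(v)$ for all $S'$ near $S$. Take $S'=h^{-1}S$ with $h\in G_z$ small, and apply $h$. This gives $\pi(z)=\pi(hv)$, so again $\pi$ would be constant near $v$. Hence we can adjoin the points of $S$ to $(S_1,v)$ one at a time until $z$ becomes fixed. Let $u$ be the last point adjoined, and let $R$ consist of $S_1$ and the earlier ones.

\textbf{Step 5.} \emph{The contradiction.}

A branch through $z$ gives a map $f$ from a neighbourhood of $(u,v)$ to $F'$, commuting with the small elements of $G_R$. Step~3, applied to $((R,v),u,F',z)$, gives a ruler $(S_2,t_2,F_2,u)$. Since $G^0_{R,S_2,t_2}$ fixes $u$, the quadruple $((R,S_2,t_2),v,F',z)$ is a ruler with map $f(u,\cdot)$. Step~3 now gives a ruler $(S_3,t_3,F_3,v)$, and $R'=(R,S_2,t_2,S_3,t_3)$ is generic.

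By \eqref{move}, small elements of $G^0_{R,S_2,S_3}$ can move $u$ along $F_2$ while fixing $v$, and can move $v$ along $F_3$ while fixing $u$. So they move $(u,v)$ over a neighbourhood in $F_2\times F_3$. On such a neighbourhood, $f$ is therefore strictly monotone in each variable.

Identify $F'$ with $\R$ so that $z=0$, and identify intervals of $F_2$ and $F_3$ with intervals of $F'$ by means of $f(\cdot,v)$ and $f(u,\cdot)$. Then $f$ becomes a continuous operation $a\oplus b$ on a square $[0,a_0]^2$. It is strictly increasing in each variable, has neutral element $0$, and commutes with the small elements of $G_{R'}$. Define $a_{i+1}$ by $a_{i+1}\oplus a_{i+1}=a_i$. Then $a_i\to0$. The iterates of $0$ under $a\mapsto a\oplus a_i$ eventually exceed $a_0$, and their steps become uniformly small as $i\to\infty$. So all these iterates together are dense in $[0,a_0]$. Every small element of $G_{R',a_0}$ fixes all of them, and hence fixes $[0,a_0]$ pointwise. This contradicts Step~1.
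\end{proof}

\begin{coro}\label{flat}
Let $(S,T)$ be generic. Then $D(S)\cap D(T)=\varnothing$, and $D(u,T)\subseteq D(S,T)$ for all $u\in D(S)$.
\end{coro}

\begin{proof}
By Proposition~\ref{connected} and induction, $G$ is transitive on the generic tuples of any given length. By Lemma~\ref{basic}$(iii)$, we have $D(S)\cap D(gT)=\varnothing$ for all $g$ in a non-empty open set. For one such $g$ the tuple $(S,gT)$ is generic, and the first assertion follows. If $x\notin D(S,T)$, then $(S,T,x)$ is generic, so $u\notin D(T,x)$. Hence $(u,T,x)$ is generic, and $x\notin D(u,T)$.
\end{proof}

\subsection{A linking lemma}\label{linking}
Let $j\leq l-1$ be the maximum of $\dim D(S)$ over all generic $S$. If $j\geq1$, we fix a generic tuple $S_0$, a $j$-membrane $N\subseteq D(S_0)$, an inner point $p$ of $N$, and an open ball $V\ni p$ disjoint from $\dot N$.

\begin{lem}\label{link}
Suppose $j\geq1$. Let $V'\subseteq V$ be an open ball containing $p$, and let $D\supseteq N$ be a closed set of dimension $j$. Then the inclusion $V'\setminus D\to V\setminus N$ is non-zero on the reduced singular homology in degree $l-j-1$.
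\end{lem}

\begin{proof}
By Alexander duality, the map in question is $H^j_c(D\cap V')\to H^j_c(N\cap V')\to H^j_c(N\cap V)$. The first arrow is onto since $\dim D=j$. The second is non-zero since the class of $N$ survives in $H_j(N,N\setminus V')$.
\end{proof}

In the next two sections we suppose, for a contradiction, that $G$ is $k$-transitive but not $(k+1)$-transitive, where $k\geq3$. Let $C_m$ be the space of $m$-tuples of distinct points of $X$. It is $(l-2)$-connected, by general position. So every tuple in $C_k$ is generic, and some tuple in $C_{k+1}$ is not. Each point of such a tuple lies in $D(T)$, where $T$ consists of the other $k$ points.

\section{Planes of dimension $4$}\label{dim4}

\begin{lem}\label{td}
If $l=2$, then $D(S)$ is totally disconnected for every generic $S$.
\end{lem}

\begin{proof}
Otherwise $j=1$. Let $A\subseteq D(S_0)$ be a continuum with distinct points $a_0,a_1$. Choose $g$ with $ga_0=p$ and $gA\subseteq V$. After a perturbation by $G_p$ we have $ga_1\notin N$. By Lemma~\ref{link}, every neighbourhood of $p$ meets two components of $V\setminus N$. So, after another perturbation, $ga_0$ and $ga_1$ lie in different components, and $gS_0$ is generic over $S_0$. Then $gA$ meets $N$, contradicting Corollary~\ref{flat}.
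\end{proof}

\begin{prop}\label{l2}
The case $l=2$ does not occur.
\end{prop}

\begin{proof}
Let $(a,x,y)\in C_{k+1}$ be non-generic, with $a=(a_1,\ldots,a_{k-1})$. By Lemma~\ref{td} and Corollary~\ref{zero}, the following holds for every generic $S$.
\begin{equation}\label{det}
\text{If }G_S^0\text{ fixes }k\text{ points of a tuple in }G(a,x,y),\text{ then it fixes the remaining one.}
\end{equation}
Hence, for a sufficiently small neighbourhood $W$ of $1$, two tuples of $W(a,x,y)$ that agree in $k$ places are equal. So there is a branch $f$ through $y$, defined near $(a,x)$, that is injective in each variable.

\textbf{Claim.} \emph{For some generic $S$, the group $G_S^0$ has infinitely many fixed points.}

Let $B_1$ be the complement of a small closed disc around $x$. Then $\theta_1=f(a,\cdot)$ maps $X\setminus B_1$ injectively into $B_1$. Choose $g$ such that $B_2=gB_1$ and $B_1$ have disjoint closures and $ga$ is generic over $a$. Put $\theta_2=g\theta_1g^{-1}$. Let $z\notin B_1\cup B_2$ be generic over $(a,ga)$. The points $z,\theta_1z,\theta_2\theta_1z,\theta_1\theta_2\theta_1z,\ldots$ are distinct, by the ping-pong argument. By \eqref{det}, they are fixed by $G^0_{a,ga,z}$. This proves the claim.

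After translating $S$, we may assume that $G_S^0$ fixes $a_1$ and points $s_i\neq a_1$ converging to $a_1$. Choose $(b,z)$ near $(a_2,\ldots,a_{k-1},x)$ and generic over $S$. By invariance of domain, for large $i$ the map
\[\sigma_i=f(a_1,b,\cdot)^{-1}\circ f(s_i,b,\cdot)\]
is an embedding of a fixed closed disc $\Delta$ around $z$. It has no fixed point, and the $\sigma_i$ converge uniformly to the inclusion. If $z'$ is generic over $(S,b)$, then by \eqref{det} its iterates under $\sigma_i^{\pm1}$ lie in $D(S,b,z')$, as long as they are defined.

Since $D(S,b,z)$ is compact and totally disconnected, it misses some Jordan curve $J$ that surrounds $z$ in the interior of $\Delta$. Hence there are $\delta>0$ and a disc $\Delta'$ around $z$, inside $J$, such that every $z'\in\Delta'$ is generic over $(S,b)$ and $D(S,b,z')$ has distance at least $\delta$ from $J$. For large $i$, the maps $\sigma_i^{\pm1}$ are defined inside $J$ and move points by less than $\delta$, and $\sigma_iz\in\Delta'$. So the closure of $\bigcup_{m\in\Z}\sigma_i^m\Delta'$ is a $\sigma_i$-invariant continuum inside $J$.

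Extend $\sigma_i$ to an orientation preserving homeomorphism of $\R^2$ by the Schoenflies theorem, and adjoin to the continuum its bounded complementary components. Theorem~\ref{CL} yields a fixed point of $\sigma_i$ inside $J$, a contradiction.
\end{proof}

\section{Planes of dimension $8$ and $16$}\label{dim8}

Now $l\in\{4,8\}$. The space $C_k$ is simply connected, so $G_T=G_T^0$ for all $T\in C_k$.

\subsection{From three points to four}

\begin{prop}\label{k3}
We have $k\neq3$.
\end{prop}

\begin{proof}
Suppose $k=3$. Then $D(0,1,\infty)$ contains a fourth point. By Lemma~\ref{fourth} and Corollary~\ref{zero}$(ii)$, it is not totally disconnected. So it contains a non-degenerate continuum $C\subseteq K^\times$, and $j\geq1$. We translate the data of Section~\ref{linking} so that $(S_0,0,\infty)$ is generic; then $N\subseteq K^\times$.

For $x\in K^\times$, left multiplication by $x$ belongs to $G$, so $xC\subseteq D(0,x,\infty)$. For small $g$, Corollary~\ref{flat} therefore gives $(gN)C\subseteq D(gS_0,0,\infty)$, a set of dimension at most $j$.

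Let $\rho_e$ denote right multiplication by $e$. Fix $e_0\in C$ and put $h_e=\rho_{e_0}^{-1}\rho_e$. Replace $C$ by a non-degenerate subcontinuum through $e_0$ such that $p\notin h_e(g\dot N)$ for all $e\in C$ and all small $g$. For small $g\in G_p$, Lemma~\ref{sweep}$(ii)$, applied to $gN$, gives $p\in h_e(gN)$, that is, $g^{-1}h_e^{-1}p\in N$. For $e\neq e_0$ we have $h_e^{-1}p\neq p$. Varying $g$, we see that $N$ has interior points in $X$, which is absurd.
\end{proof}

\subsection{From four points to all}

\begin{lem}\label{two}
Distinct points of a generic tuple $T$ lie in distinct components of $D(T)$.
\end{lem}

\begin{proof}
Write $T=(t_0,T')$, and suppose that $t_0$ and a point $t_1$ of $T'$ lie in the same component. Then $j\geq1$. By Lemma~\ref{basic}$(iii)$ and a perturbation by $G_p$, we may assume that $t_0=p$, that $D(T)\subseteq V$, and that $T'$ is generic over $S_0$. Let $V'\subseteq V$ be an open ball around $p$ such that $(x,T')$ is generic and $D(x,T')\subseteq V$ for all $x\in V'$. Put
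\[Y=\{(x,y)\mid x\in V',\ y\in D(x,T')\}.\]
The projection $Y\to V'$ is proper and has the sections $s_0(x)=(x,x)$ and $s_1(x)=(x,t_1)$. By Lemma~\ref{sheaf} and proper base change, its Leray sheaves are constant. As $V'$ is a ball, $H^*(Y)$ restricts isomorphically to the cohomology of each fibre. Also, $s_0^*=s_1^*$ on $H^*(Y)$: in degree $0$ by assumption, and in positive degrees trivially.

Let $Z\subseteq V'\setminus D(S_0,T')$ be a compact polyhedron, and let $Y_Z$ be its preimage. By the Leray--Hirsch theorem, $H^*(Y_Z)=H^*(Z)\otimes H^*(Y)$. So $s_0^*=s_1^*$ on $H^*(Y_Z)$ as well. By Corollary~\ref{flat}, the second projection maps $Y_Z$ to $V\setminus N$. Hence the inclusion $Z\to V\setminus N$ agrees in cohomology with the constant map $t_1$. As $Z$ was arbitrary, this contradicts Lemma~\ref{link}.
\end{proof}

We recall some cohomology. Given a graph on $\{1,\ldots,n\}$, remove from $X^n$ the diagonals $x_a=x_b$ that correspond to its edges $ab$. Since $l$ is even, the class of such a diagonal is the sum of the $a$-th and the $b$-th generator of $H^l(X^n;\Z)$. The Gysin sequence therefore identifies $H^{l-1}(\cdot\,;\Z)$ of the complement with the group of \emph{weightings}, that is, integer valued functions on the edges with sum zero at each vertex. The weight $u_{ab}$ of a class $u$ is its value on a small sphere linking the diagonal $x_a=x_b$. In particular, $H^{l-1}(C_3;\Z)=0$.

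The space $C_3$ has the rational cohomology of a $(2l-1)$-sphere, and the fibre of $C_4\to C_3$ is homotopy equivalent to a wedge of two $(l-1)$-spheres. So $H^{2l-2}(C_4;\Q)=0$.

\begin{prop}\label{jordan}
The case $k\geq4$ does not occur.
\end{prop}

\begin{proof}
Let $n=k+1\geq5$, let $x=(x_1,\ldots,x_n)\in C_n$ be non-generic, and put $O=Gx$. Let $p_i$ forget the $i$-th coordinate, and let $Q_i$ be the component of $x_i$ in $D(p_ix)$. It is invariant under $G_{p_ix}$. Let $\cQ_i\supseteq O$ be the union of the orbits of all tuples obtained from $x$ by replacing $x_i$ with a point of $Q_i$. Then $p_i\colon\cQ_i\to C_k$ is proper, with fibre $Q_i$.

The complement of $Q_i$ in $X$ is connected, as it contains the dense connected set $X\setminus D(p_ix)$. By Alexander duality, $Q_i$ has no cohomology in degrees $\geq l-1$, for any coefficients. By Lemma~\ref{sheaf}, the Leray sheaves of $p_i$ are constant, both for $O$ and for $\cQ_i$. As $C_k$ is $(l-2)$-connected, the Leray spectral sequence shows that
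\begin{equation}\label{onto}
p_i^*\colon H^{l-1}(C_k;\Z)\to H^{l-1}(\cQ_i;\Z)\text{ is onto.}
\end{equation}

\textbf{Claim 1.} \emph{With rational coefficients, $p_i^*$ is injective in degree $l-1$ for $O$, and in all degrees for $\cQ_i$.}

In both cases the spectral sequence has $E_2=H^*(C_k;\Q)\otimes H$, where the graded algebra $H$ vanishes in high degrees and $H^0=\Q$. The first differential that can be non-zero is $d=d_{l-1}$. An element $\xi\in H^{l-2}$ has even positive degree, so $d(\xi^m)=m\,d\xi\otimes\xi^{m-1}$. Since $\xi$ is nilpotent, $d\xi=0$. This gives injectivity in degree $l-1$. For $\cQ_i$, the algebra $H$ vanishes above degree $l-2$, so the spectral sequence degenerates.

\smallskip
Let $A=H^{l-1}(C_n;\Z)$ be the group of weightings of the complete graph, and let $A^i$ consist of those that vanish on all edges at $i$. Thus $A^i=p_i^*H^{l-1}(C_k;\Z)$. Let $I$ be the kernel of $A\to H^{l-1}(O;\Q)$.

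\textbf{Claim 2.} \emph{For all $i$ we have $\cQ_i\subseteq C_n$ and $A=I\oplus A^i$.}

By Claim~1, $I\cap A^i=0$. Suppose, after renumbering, that $Q_n$ contains $x_1$. By Lemma~\ref{two}, it contains no other point of $p_nx$. Let $u$ have weight $1$ on the edges $12$ and $n3$, weight $-1$ on $13$ and $n2$, and weight $0$ elsewhere. As $u$ does not involve the edge $1n$, it defines a class on $\cQ_n$. Its pull-back along the section $x_n=x_1$ comes from $C_3$, so it is zero. By \eqref{onto}, $u$ vanishes on $\cQ_n$. Then $0\neq u\in I\cap A^4$, a contradiction. Hence $\cQ_i\subseteq C_n$ for all $i$, and \eqref{onto} gives $A=I+A^i$.

\smallskip
Let $\rho\colon A\to A^n$ be the projection along $I$. By \eqref{onto}, $u$ and $\rho u$ agree on $\cQ_n$. We write bars for reduction mod $2$, and we view the elements of $\bar A$ as graphs. All their degrees are even, and they have an even number of edges. Comparing dimensions, we see that $\bar A$ consists of all such graphs, and that $\bar A^i$ consists of those in which $i$ is isolated. So $\dim\bar I=n-2$, and no non-zero element of $\bar I$ has an isolated vertex.

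\textbf{Case 1: $n=5$.} A $2$-regular graph on five vertices has five edges. So each of the seven non-zero elements of $\bar I$ has a vertex of degree $4$. Two of them share such a vertex, and this vertex is isolated in their sum, a contradiction.

\textbf{Case 2: $n\geq6$.} We first show that \emph{$\bar\rho$ maps the three $4$-cycles on any four vertices to the three $4$-cycles on some four vertices.}

Take two weightings on the given four vertices that reduce to distinct $4$-cycles, and let $u,v$ be their images under $\rho$. Then $\bar u,\bar v$ are independent, since a $4$-cycle has an isolated vertex. As $H^{2l-2}(C_4;\Q)=0$, the product $uv$ vanishes rationally on $\cQ_n$. By Claim~1, it vanishes in $H^*(C_k;\Q)$.

We evaluate $uv$ on two kinds of products of $(l-1)$-spheres in $C_k$. In the first, $x_a$ runs around $x_b$ and $x_c$ runs around $x_d$. In the second, $x_a$ runs around $x_b$ and $x_c$ runs around both. Writing $\kappa_e=(\bar u_e,\bar v_e)\in\FF_2^2$, we obtain
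\[\det(\kappa_{ab},\kappa_{cd})=0,\qquad\det(\kappa_{ab},\kappa_{ac}+\kappa_{bc})=0\]
for distinct $a,b,c,d<n$. Call the non-zero values of $\kappa$ \emph{colours}. Then disjoint coloured edges have the same colour, and two adjacent edges of different colours span a triangle carrying all three colours.

Two colours occur, so there is such a triangle, say $123$. The sum of $\kappa$ at the vertex $1$ is zero, so a further edge, say $14$, is coloured. Then $\kappa_{14}=\kappa_{23}$, $\kappa_{24}=\kappa_{13}$ and $\kappa_{34}=\kappa_{12}$. Every edge not contained in $\{1,2,3,4\}$ is disjoint from a triangle in this set, and hence is uncoloured. So $\bar u$, $\bar v$ and $\bar u+\bar v$ are the $4$-cycles on $\{1,2,3,4\}$, as asserted.

Now fix distinct $a,b<n$. For each of the $n-3\geq3$ remaining vertices $c<n$, let $\gamma_c$ be the $4$-cycle $\bar\rho(na+ac+cb+bn)$. Since $\bar\rho$ is the identity on $\bar A^n$, the graph $w=\gamma_c+ac+bc$ does not depend on $c$. Its vertices of odd degree are $a$ and $b$. If $w$ contains $m$ of the edges $ac,bc$, then it has $2+2m$ edges. So $m$ does not depend on $c$ either.
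\begin{compactitem}
\item If $m=0$, then $w$ is a path $ac+cb$ for some $c$, contradicting $m=0$.
\item If $m=1$, then each $c$ has one edge to $\{a,b\}$ and, by parity, an edge to another remaining vertex. This gives at least five edges instead of four.
\item If $m=2$, then $w$ consists of the edges $ac,bc$ for all remaining vertices $c$.
\end{compactitem}
So $m=2$, and $\gamma_c$ passes through $a$ and $b$ but not through $c$. This holds for all distinct $a,b,c<n$. But the vertex set of $\gamma_c$ depends only on the set $\{a,b,c\}$. This contradiction proves the proposition.
\end{proof}

\section{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\cP$ is a Moufang plane, then it is one of the three planes in $(i)$. Its projectivities preserve harmonic quadruples, so $\Pi(X)$ is not $4$-transitive. If $\cP$ is not a Moufang plane, then Propositions~\ref{l2}, \ref{k3} and~\ref{jordan} show that there is no $k$ for which $\Pi(X)$ is $k$-transitive but not $(k+1)$-transitive. Any two lines are related by a perspectivity, which gives the second formulation of $(ii)$.
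\end{proof}

Table~\ref{table} displays the result, together with the well known groups of the classical planes.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$\dim\cP$ & $\cP$ & $\Pi(X)$ & degree of transitivity\\ \hline
$4$ & $\mathsf{PG}(2,\mathbb C)$ & $\mathsf{SO}^\circ_{3,1}(\R)$ & $3$\\
$8$ & $\mathsf{PG}(2,\mathbb H)$ & $\mathsf{SO}^\circ_{5,1}(\R)$ & $3$\\
$16$ & $\mathsf{PG}(2,\mathbb O)$ & $\mathsf{SO}^\circ_{9,1}(\R)$ & $3$\\ \hline
$4$, $8$, $16$ & any other plane & infinite-dimensional & $\infty$\\ \hline
\end{tabular}\vspace{.3cm}
\caption{Compact planes whose lines are manifolds of dimension at least $2$\label{table}}
\end{table}

\end{document}
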